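\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\spr}[2]{\langle #1 , #2 \rangle}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\Qr}{\mathsf{q}}
\newcommand{\Wr}{\mathsf{w}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\cc}{{\mathrm{c}}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dip}{\upsilon}
\newcommand{\eps}{\varepsilon}

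\numberwithin{equation}{section}

\begin{document}

\title[Eigenvalue estimates for indefinite strings]{Two-sided eigenvalue estimates for generalized indefinite strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate each positive and each negative eigenvalue of an arbitrary generalized indefinite string from above and below, with absolute constants, by local averages of the coefficients. This leads to a formula for the counting functions and to Schatten--von Neumann criteria in closed form, which hold for all exponents $p>0$ and apply to the two halves of the spectrum separately.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the distribution of the eigenvalues of the problem
\begin{align}\label{eqnDE}
 -f'' = z\,\omega f + z^2\dip f
\end{align}
on an interval $[0,L)$ with $0<L\le\infty$. The coefficient $\omega\in H^{-1}_{\loc}[0,L)$ is a real distribution and the coefficient $\dip$ is a non-negative Borel measure. Triples $(L,\omega,\dip)$ of this kind were introduced by J.~Eckhardt and A.~Kostenko~\cite{EK16} under the name {\em generalized indefinite strings}. They include Krein strings (where $\omega\ge0$ and $\dip=0$), they arise from the conservative Camassa--Holm flow, and they are in one-to-one correspondence with $2\times2$ canonical systems. We ask how large the $n$-th positive and the $n$-th negative point of the spectrum $\sigma$ are, and for which $p>0$ one has
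\begin{align}\label{eqnSp}
 \sum_{\lambda\in\sigma}\frac{1}{|\lambda|^p}<\infty.
\end{align}

For Krein strings, discreteness of $\sigma$ was characterized by I.~S.~Kac and M.~G.~Krein~\cite{KK}, and property~\eqref{eqnSp} by Kac~\cite{Kac}. For canonical systems, R.~Romanov and H.~Woracek~\cite{RW} settled discreteness and the range $p>1$, while C.~Remling and K.~Scarbrough~\cite{RS} estimated the distance from zero to the essential spectrum. Our point of departure is~\cite[Theorems~5.2 and~5.3]{EK21}, where Eckhardt and Kostenko derive criteria for discreteness and for~\eqref{eqnSp} with $p>1$ from results on integral operators in~\cite{St} and~\cite{AJPR}. For $p=1$ they obtain necessary conditions only.

The range $p\le1$ was reached by M.~Langer, J.~Reiffenstein and H.~Woracek~\cite{LRW}, whose work is the closest to ours; see also the survey~\cite{ReW}. For canonical systems, they determine a Stieltjes transform of the counting function of the moduli $|\lambda|$ up to absolute constants. This gives a criterion for~\eqref{eqnSp} when $0<p<2$, with an integrand that involves inverse functions of the determinant of the integrated Hamiltonian. In the limit circle case they also estimate this transform by a partitioning algorithm, up to a logarithmic factor. These results neither locate an individual eigenvalue nor distinguish positive from negative eigenvalues. We shall do both.

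To describe the outcome, let $\Wr$ be the normalized anti-derivative of $\omega$. For an interval $J=(s,t)$, let $\Wr_J$ be the mean of $\Wr$ over $J$ and let $3J$ be the concentric interval of triple length. Let $\tau_J$ be the continuous function that equals one on $J$, vanishes outside $3J$ and is linear on the two outer thirds of $3J$. We set
\begin{align}
 \alpha(J) & = \biggl(|J|\int_J(\Wr(x)-\Wr_J)^2dx+|J|\,\dip(J)\biggr)^{1/2}, \label{eqnAlpha}\\
 \beta_\pm(J) & = \max\bigl\{0,\ \alpha(J)\pm|J|\,\omega(\tau_J^2)\bigr\}. \label{eqnBeta}
\end{align}
Here $\omega(\tau_J^2)$ is a weighted mean of $\Wr$ over the right third of $3J$ minus the corresponding mean over the left third. We consider these functions on the measure space
\begin{align}\label{eqnJm}
 \cJ & = \{(s,t)\,|\, s<t,\ 0<2s-t,\ 2t-s<L\}, & dm & = \frac{ds\,dt}{(t-s)^2},
\end{align}
of all intervals $J$ for which the closure of $3J$ lies in $(0,L)$.

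Our main result (Theorem~\ref{thmEV}) states that the $n$-th positive eigenvalue $\lambda_n^+$ and the $n$-th negative eigenvalue $-\lambda_n^-$ satisfy
\begin{align}\label{eqnIntroEV}
 \frac{1}{\lambda_n^\pm}\asymp\sup\Bigl\{\min_{1\le k\le n}\beta_\pm(J_k)\,\Big|\, J_1,\dots,J_n\in\cJ,\ 3J_1,\dots,3J_n\text{ pairwise disjoint}\Bigr\}.
\end{align}
The constants are absolute, the index $n$ is the same on both sides, and nothing is assumed about the string. We also express the counting functions by an integral over $\cJ$ (Theorem~\ref{thmCount}) and prove for every $p>0$ that
\begin{align}\label{eqnIntroSp}
 \sum_{\lambda\in\sigma,\ \pm\lambda>0}\frac{1}{|\lambda|^p} & \asymp \int_{\cJ}\beta_\pm^p\,dm, & \sum_{\lambda\in\sigma}\frac{1}{|\lambda|^p} & \asymp\int_{\cJ}\alpha^p\,dm,
\end{align}
with constants that depend only on $p$ (Theorem~\ref{thmSp}). For example, when $L=\infty$ the resolvent is of trace class if and only if
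\begin{align}
 \int_0^\infty\int_s^{2s}\biggl(\int_s^t(\Wr(x)-\Wr_{(s,t)})^2dx+\dip((s,t))\biggr)^{1/2}\frac{dt\,ds}{(t-s)^{3/2}}<\infty.
\end{align}
As said above, a criterion for~\eqref{eqnSp} with $p\le1$ is already contained in~\cite{LRW}, and $\alpha^2$ is the string version of the determinant used there. In the second relation of~\eqref{eqnIntroSp}, it is the closed form that is new. To our knowledge, \eqref{eqnIntroEV} and the one-sided statements are new, the latter even for $p>1$. We do not optimize constants and we obtain no asymptotic formulas.

The main difficulty is already present for $n=1$ and $\dip=0$. There one has to decide, up to a constant factor in the coupling, whether a Schr\"odinger operator with a sign-changing potential is non-negative. Explicit conditions are known for bounding the modulus of the potential energy~\cite{MV}. A one-sided bound is classically equivalent to solvability of a Riccati inequality~\cite[Chapter~XI]{Ha}, which is not explicit. The problem of accounting for cancellations in eigenvalue estimates is raised in~\cite[Remark~2.5]{FNR}. Our proof localizes a test function on a length scale that is adapted to this test function, and not to $\omega$. The scale is a variant of Otelbaev's function (see~\cite{FNR}), and the inequality it satisfies is of Fefferman--Phong type~\cite{Fe}. The shape of~\eqref{eqnIntroSp} is modelled on Luecking's theorem on Toeplitz operators~\cite{Lu}; for positive weights, related dyadic sums appear in~\cite{KN}.

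The article is organized as follows. Section~\ref{secPre} fixes the setting. In Section~\ref{secForms} we reduce the counting of eigenvalues to a question about quadratic forms on subintervals, which we answer in Section~\ref{secLoc}. The main theorems are stated and proved in Section~\ref{secMain}. They are applied to the Camassa--Holm isospectral problem in Section~\ref{secCH} and to the integral operators of~\cite{AJPR} in Section~\ref{secInt}.

\subsection*{Notation}

From now on, an {\em interval} denoted by $I$ or $J$ is open and non-empty, and its closure is a compact subset of $(0,L)$. We write $kJ$ for the concentric interval of length $k|J|$. If intervals are described by their center $x$ and their length $h$, then $dm=h^{-2}dx\,dh$. The symbol $\|\cdot\|$ stands for the $L^2$ norm with respect to Lebesgue measure, and a star denotes complex conjugation. Functions in $H^1_0(I)$ are extended by zero; they satisfy
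\begin{align}\label{eqnSup}
 \sup|f|^2\le\tfrac14|I|\,\|f'\|^2.
\end{align}
The space $H^1_\cc[0,L)$ consists of the $H^1$ functions with compact support in $[0,L)$. The normalized anti-derivative $\Wr\in L^2_\loc[0,L)$ of $\omega$ is determined by
\begin{align}
 \omega(g)=-\int_0^L\Wr(x)g'(x)dx,\quad g\in H^1_\cc[0,L).
\end{align}
We write $A\lesssim B$ if $A\le CB$ with an absolute constant $C$, and $A\asymp B$ if $A\lesssim B\lesssim A$. Any dependence of the constants on $p$ is mentioned explicitly. Finally, $1/0=\infty$ and $1/\infty=0$.

\section{Generalized indefinite strings}\label{secPre}

We fix a generalized indefinite string $(L,\omega,\dip)$. Let $\cD_0$ be the space of all $f\in H^1_\cc[0,L)$ with $f(0)=0$, let $\dot H^1_0[0,L)$ be its completion in the norm $\|f'\|$, and put
\begin{align}
 \cH=\dot H^1_0[0,L)\times L^2([0,L);\dip).
\end{align}
The linear relation $\T$ associated with~\eqref{eqnDE} consists of the pairs $(f,g)\in\cH\times\cH$ such that $f_2=g_1$ almost everywhere with respect to $\dip$ and
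\begin{align}\label{eqnT}
 \int_0^Lf_1'\varphi'\,dx=\omega(g_1\varphi)+\int g_2\varphi\,d\dip,\quad\varphi\in\cD_0.
\end{align}
We need two facts from~\cite[Section~4]{EK16}: the relation $\T$ is self-adjoint, and its eigenvalues are non-zero and simple. In particular, $\T^{-1}$ is a self-adjoint operator, which may be unbounded. By definition, $\sigma$ is the spectrum of $\T$.

For $r>0$ and $n\in\N$ we define
\begin{align}
 n_\pm(r) & = \#\{\lambda\in\sigma\,|\,0<\pm\lambda<r\}, & \lambda_n^\pm & = \inf\{r>0\,|\,n_\pm(r)\ge n\}\in[0,\infty].
\end{align}
Then $n_+(r)$ is the rank of the spectral projection of $\T^{-1}$ for $(1/r,\infty)$. If $\sigma$ is discrete, the numbers $\pm\lambda_n^\pm$ are the positive and the negative eigenvalues, each list being continued by $\pm\infty$ if it is finite. In general, the limit $\lambda_\infty^\pm=\lim_n\lambda_n^\pm$ is the smallest accumulation point of the set $\{\lambda>0\,|\,\pm\lambda\in\sigma\}$, or $\infty$ if there is none. One always has
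\begin{align}\label{eqnLayer}
 \sum_{\lambda\in\sigma,\ \pm\lambda>0}\frac1{|\lambda|^p}=p\int_0^\infty\frac{n_\pm(r)}{r^{p+1}}dr,
\end{align}
where both sides may be infinite. Since zero is never an isolated point of $\sigma$, the sum in~\eqref{eqnSp} equals the sum of these two expressions.

\begin{remark}\label{remSym}
The unitary map $(f_1,f_2)\mapsto(f_1,-f_2)$ transforms $\T$ into the negative of the relation associated with $(L,-\omega,\dip)$. Replacing $\omega$ by $-\omega$ therefore interchanges $n_+$ and $n_-$. It also interchanges $\beta_+$ and $\beta_-$ and leaves $\alpha$ unchanged. Hence it suffices to treat the positive spectrum.
\end{remark}

\section{Quadratic forms on subintervals}\label{secForms}

We begin with some elementary properties of $\alpha$ and $\beta_\pm$. The mean is the best constant approximation in $L^2$, and so
\begin{align}\label{eqnMono}
 |J|^{-1/2}\alpha(J)\le|I|^{-1/2}\alpha(I),\quad J\subseteq I.
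\end{align}
The derivatives of the functions in $H^1_0(J)$ are the $L^2(J)$ functions with mean zero, which gives
\begin{align}\label{eqnDual}
 \sup\{|\omega(g)|\,|\,g\in H^1_0(J),\ \|g'\|\le1\}=\|\Wr-\Wr_J\|_{L^2(J)}\le|J|^{-1/2}\alpha(J).
\end{align}
Since $\|(\tau_J^2)'\|^2=8/(3|J|)$, these two estimates imply
\begin{align}\label{eqnAB}
 \alpha(J)\le\max\{\beta_+(J),\beta_-(J)\}\le2\alpha(3J),\quad J\in\cJ.
\end{align}

For $\mu>0$ we consider the quadratic form
\begin{align}
 Q_\mu(f)=\omega(|f|^2)+\frac1\mu\int|f|^2d\dip-\mu\|f'\|^2,\quad f\in\cD_0,
\end{align}
and for every interval $I$ we define
\begin{align}
 \gamma(I)=\inf\{\mu>0\,|\,Q_\mu\le0\text{ on }H^1_0(I)\}.
\end{align}
This number increases with $I$, and it is finite by~\eqref{eqnSup} and~\eqref{eqnDual}. The value $Q_\mu(f)$ is continuous and non-increasing in $\mu$, and it is the sum of the values at the real and the imaginary part of $f$. Hence $\gamma(I)>\mu$ if and only if $Q_\mu(f)>0$ for some real $f\in H^1_0(I)$. By density, $f$ can then be chosen with compact support in $I$. In particular, $\gamma$ is lower semi-continuous as a function of the endpoints. So is $\alpha$, and thus all sets of intervals that occur below are Borel sets.

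The next result is a version of Sturm's oscillation theorem, which we prove by Glazman's variational method~\cite{Gl}.

\begin{proposition}\label{propOsc}
For each $\mu>0$, the number $n_+(1/\mu)$ is the supremum of the cardinalities of all families of pairwise disjoint intervals $I$ with $\gamma(I)>\mu$. If it is finite, then there is a set $Z$ of at most $n_+(1/\mu)$ points that meets every interval $I$ with $\gamma(I)>\mu$.
\end{proposition}

\begin{proof}
Let $\cD$ be the dense subspace of all $g\in\cH$ such that $g_1\in\cD_0$ and $g_2$ has compact support in $[0,L)$. For $g\in\cD$, the right-hand side of
\begin{align}\label{eqnA}
 \spr{\A g}{k}_\cH=\omega(g_1k_1^\ast)+\int(g_2k_1^\ast+g_1k_2^\ast)\,d\dip,\quad k\in\cH,
\end{align}
is bounded in $k$, so this formula defines an operator $\A$ on $\cD$. Comparison with~\eqref{eqnT} shows that $(k,l)\in\A^\ast$ if and only if $(l,k)\in\T$. Thus $\A^\ast=\T^{-1}$, and since $\T^{-1}$ is self-adjoint, it is the closure of $\A$.

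It follows that $n_+(1/\mu)$ is the supremum of the dimensions of the subspaces of $\cD$ on which $\spr{\A g}{g}_\cH-\mu\|g\|_\cH^2$ is positive definite. Indeed, the spectral projection of $\T^{-1}$ for $(\mu,\infty)$ is injective on such a subspace. Conversely, finite-dimensional subspaces of the spectral subspace for a bounded interval $(\mu,M)$ can be approximated from $\cD$ in the graph norm. Because
\begin{align*}
 \spr{\A g}{g}_\cH-\mu\|g\|_\cH^2=Q_\mu(g_1)-\mu\int|g_2-\mu^{-1}g_1|^2d\dip,
\end{align*}
we see that $n_+(1/\mu)$ is the number of positive squares of $Q_\mu$ on $\cD_0$.

Let $N$ be the supremum in the statement. Test functions on disjoint intervals show that $n_+(1/\mu)\ge N$. Now suppose that $N$ is finite. If a family of compact intervals has no $N+1$ pairwise disjoint members, then some set of at most $N$ points meets all its members. (Take the infimum of the right endpoints as the first point. The members that miss it lie to its right, and no $N$ of them are pairwise disjoint, so one may use induction.) We apply this to the closures of the intervals with $\gamma(I)>\mu$ and obtain a set $Z$. Each such interval contains the closure of another one and therefore meets $Z$.

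If $f\in\cD_0$ vanishes on $Z$, then $Q_\mu(f)$ is the sum of the values of $Q_\mu$ at the restrictions of $f$ to the components of $(0,L)\setminus Z$. Each restriction can be approximated by functions supported in intervals that miss $Z$, so that $Q_\mu(f)\le0$. These functions $f$ form a subspace of codimension at most $N$, and hence $n_+(1/\mu)\le N$.
\end{proof}

\begin{lemma}\label{lemSub}
If $\gamma(I)>\mu$, then there is an interval $I'\subseteq I$ with $\mu<\gamma(I')\le2\mu$.
\end{lemma}

\begin{proof}
We may assume that $\gamma(I)>2\mu$. Write $I=(a,b)$ and let $b_0$ be the infimum of all $y\in(a,b]$ with $\gamma((a,y))>2\mu$. Choose such points $y_k\to b_0$ and real $f_k\in H^1_0((a,y_k))$ with $\|f_k'\|=1$ and $Q_{2\mu}(f_k)>0$. A subsequence converges weakly in $H^1_0(I)$, and hence uniformly, to a function $f$ with $\|f'\|\le1$ that vanishes on $[b_0,b]$. Along this subsequence, $\omega(f_k^2)=-2\int\Wr f_kf_k'\,dx$ tends to $\omega(f^2)$. Therefore
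\begin{align*}
 \omega(f^2)+\frac1{2\mu}\int f^2d\dip\ge2\mu,
\end{align*}
which implies $Q_\mu(f)>0$. Thus $b_0>a$ and $I'=(a,b_0)$ satisfies $\gamma(I')>\mu$. Lower semi-continuity gives $\gamma(I')\le2\mu$.
\end{proof}

\section{Local estimates}\label{secLoc}

In this section we compare $\gamma$ with $\beta_+$. The lower bound for $\gamma$ comes from a single test function.

\begin{lemma}\label{lemLow}
For every $J\in\cJ$ one has $\beta_+(J)\le3\gamma(3J)$.
\end{lemma}

\begin{proof}
Put $h=|J|$ and $\alpha_0=h^{1/2}\|\Wr-\Wr_J\|_{L^2(J)}$. Let $G\in H^1_0(J)$ have derivative $-(\Wr-\Wr_J)/\alpha_0$ on $J$, with $G=0$ if $\alpha_0=0$. Then $\|G'\|^2\le1/h$ and $h\,\omega(G)=\alpha_0$, and~\eqref{eqnSup} gives $|G|\le1/2$. The function $f_J=(\tau_J^2+G)^{1/2}$ thus belongs to $H^1_0(3J)$ and satisfies
\begin{align}\label{eqnfJ}
 f_J^2 & \ge\tfrac12\tau_J^2, & h\|f_J'\|^2 & \le2+\tfrac12h\|G'\|^2\le\tfrac52.
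\end{align}
Set $X=h\,\omega(f_J^2)=\alpha_0+h\,\omega(\tau_J^2)$ and $Y=h\int f_J^2d\dip$. Since $h\,\dip(J)\le2Y$, we have
\begin{align}\label{eqnXY}
 \alpha(J)+h\,\omega(\tau_J^2)\le X+\sqrt{2Y}.
\end{align}
If $\mu>\gamma(3J)$, then $Q_\mu(f_J)\le0$ yields $X+Y/\mu\le5\mu/2$. Together with $\sqrt{2Y}\le Y/\mu+\mu/2$, this bounds the right-hand side of~\eqref{eqnXY} by $3\mu$.
\end{proof}

In order to sum over all scales, we need to know that $\beta_+$ cannot be positive on a long chain of nested intervals on which $\gamma$ hardly changes, unless these intervals nearly share an endpoint.

\begin{lemma}\label{lemEdge}
Let $J\in\cJ$ satisfy $\beta_+(J)>0$ and $\gamma(3J)\le2\mu$. If $I\subseteq3J$ is an interval with $\gamma(I)>\mu$, then
\begin{align}
 \dist(I,\partial(3J))\le35\sqrt{|I|\,|J|}.
\end{align}
\end{lemma}

\begin{proof}
We keep the notation of the preceding proof and put $\theta=\inf_I\tau_J$. The distance in question is at most $3\theta h/2$, so it suffices to show that $\theta^2h\le544|I|$. We may assume that $\theta>0$.

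From~\eqref{eqnXY} and $Q_{2\mu}(f_J)\le0$ we get $-\sqrt{2Y}<X\le5\mu-Y/(2\mu)$. This forces $\sqrt{2Y}<7\mu$, and hence $Y<25\mu^2$ and $X>-7\mu$. Choose a real $g\in H^1_0(I)$ with $\|g'\|=1$ and $Q_\mu(g)>0$, so that $g^2\le|I|/4$. If $\int g^2d\dip\ge\mu^2/2$, then $\dip(I)\ge2\mu^2/|I|$, and~\eqref{eqnfJ} gives
\begin{align*}
 25\mu^2>Y\ge\tfrac12h\theta^2\dip(I)\ge\mu^2h\theta^2/|I|,
\end{align*}
which is enough. Otherwise $\omega(g^2)>\mu/2$. For $c>0$, the function $f=(f_J^2+cg^2)^{1/2}$ lies in $H^1_0(3J)$ and satisfies $|f'|\le|f_J'|+c|gg'|/f_J$ on $3J$. Hence $\|f'\|^2\le5/h+c^2|I|/\theta^2$, and $Q_{2\mu}(f)\le0$ implies
\begin{align*}
 -\frac{7\mu}h+\frac{c\mu}2\le\omega(f^2)\le2\mu\biggl(\frac5h+\frac{c^2|I|}{\theta^2}\biggr).
\end{align*}
With $c=\theta^2/(8|I|)$ this becomes $\theta^2/(32|I|)\le17/h$.
\end{proof}

We turn to the upper bound for $\gamma$. The next lemma attaches to a positive function a length scale below which the function is almost constant.

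\begin{lemma}\label{lemScale}
Let $\mu>0$ and let $f\in H^1_0(I)$ be positive on $I$ with
\begin{align}\label{eqnNorm}
 \|f'\|^2+\frac1{\mu^2}\int f^2d\dip=1.
\end{align}
There is a function $\delta\colon I\to(0,\infty)$ with Lipschitz constant at most one and with the following properties, where $U_x=(x-\delta(x),x+\delta(x))$:
\begin{enumerate}[label=(\roman*), ref=(\roman*), leftmargin=*, widest=iii]
\item\label{itmS1} The closure of $U_x$ lies in $I$, and $\int_{U_x}(f'/f)^2dy+\mu^{-2}\dip(U_x)\le1/\delta(x)$.
\item\label{itmS2} For $y\in\overline{U_x}$ one has $|\log f(y)-\log f(x)|^2\le|y-x|/\delta(x)$.
\item\label{itmS3} One has $f^2\le\E^2\delta$ on $I$ and $\int_I(f/\delta)^2dx\le16\,\E^6$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the locally finite measure $d\nu=(f'/f)^2dx+\mu^{-2}d\dip$ on $I$, for which $\int f^2d\nu=1$. Let $\delta(x)$ be the largest $s>0$ such that $(x-s,x+s)\subseteq I$ and $s\,\nu((x-s,x+s))\le1$. If $|y-x|<\delta(x)$, then $s=\delta(x)-|y-x|$ is admissible for $y$, which gives the Lipschitz property. The Cauchy--Schwarz inequality yields~\ref{itmS2}. In particular, $f$ is bounded away from zero on $U_x$, so the closure of $U_x$ lies in $I$ and~\ref{itmS1} holds. By maximality we have $\delta(x)\nu(\overline{U_x})\ge1$, and therefore
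\begin{align}\label{eqnfdelta}
 \frac{f(x)^2}{\delta(x)}\le\E^2\int_{\overline{U_x}}f^2d\nu\le\E^2.
\end{align}

Let $K\subset I$ be compact. We choose points $x_1,x_2,\dots$ successively, letting $x_k$ minimize $\delta$ on the compact set of those $x\in K$ for which $U_x$ is disjoint from all $U_{x_j}$ with $j<k$. This process stops, because $\delta$ is bounded below on $K$. Given $x\in K$, let $k$ be the first index for which $U_x$ meets $U_{x_k}$. Then $\delta(x)\ge\delta(x_k)$, hence $|x-x_k|\le2\delta(x)$, and $f(x)\le\E^2f(x_k)$ by~\ref{itmS2}. Consequently,
\begin{align*}
 \int_K\frac{f^2}{\delta^2}dx\le\sum_k\int_\R\frac{\E^4f(x_k)^2\,dx}{\max\{\delta(x_k),|x-x_k|/2\}^2}=8\,\E^4\sum_k\frac{f(x_k)^2}{\delta(x_k)}.
\end{align*}
No point lies in more than two of the sets $\overline{U_{x_k}}$. By the first inequality in~\eqref{eqnfdelta}, the last sum is thus at most $2\E^2$.
\end{proof}

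The following converse of Lemma~\ref{lemLow} is the core of the article.

\begin{proposition}\label{propUp}
There is an absolute constant $\eps\in(0,1)$ such that for every $\mu>0$ and every interval $I$ with $\gamma(I)>\mu$, the set
\begin{align}
 \cS(I,\mu)=\bigl\{J\,\big|\,\overline{9J}\subset I,\ \beta_+(J)>\eps\mu,\ \alpha(3J)<\mu/\eps\bigr\}
\end{align}
satisfies $m(\cS(I,\mu))\ge\eps$.
\end{proposition}

\begin{proof}
The set $\cS(I,\mu)$ grows with $I$, so by Lemma~\ref{lemSub} we may assume that $\gamma(I)\le2\mu$. Take a real $f\in H^1_0(I)$ with $Q_\mu(f)>0$. This value is the absolutely convergent sum of the values of $Q_\mu$ at the restrictions of $f$ to the components of $\{f\ne0\}$. After shrinking $I$ to one of these components and rescaling $f$, we may assume that $f$ is positive on $I$ and satisfies~\eqref{eqnNorm}. With $F=f^2$, the inequality $Q_\mu(f)>0$ then reads
\begin{align}\label{eqnStart}
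 \mu<\omega(F)+\frac2\mu\int F\,d\dip.
\end{align}

Let $\delta$ be as in Lemma~\ref{lemScale} and let $0<\eta\le1/10$. All implied constants below are independent of $\eta$. Put $\ell=\eta\delta$ and $W=F/\ell^2$, and let $J_x$ be the interval with center $x\in I$ and length $\ell(x)$. Then $|\ell'|\le\eta$, the closure of $9J_x$ lies in $U_x$, and $W$ is integrable on $I$. For $y\in9J_x$, Lemma~\ref{lemScale} gives
\begin{align}\label{eqnComp}
 \ell(y) & \asymp\ell(x), & F(y) & \asymp F(x), & |F(y)-F(x)| & \lesssim\sqrt\eta\,F(x).
\end{align}
Since $F'=2Ff'/f$, it also gives
\begin{align}\label{eqnSmall}
 \int_{3J_x}F'(y)^2dy & \lesssim\frac{\eta F(x)^2}{\ell(x)}, & \dip(3J_x) & \le\frac{\eta\mu^2}{\ell(x)}.
\end{align}

{\em Step 1: Partitions of unity.} Let $\kappa\ge0$ be a Lipschitz function with support in $[-3/2,3/2]$ and integral one. (Only two fixed choices will be used.) For the points $x$ where $\ell$ is differentiable, define
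\begin{align*}
 \psi_x(y) & =\frac{1+u\,\ell'(x)}{\ell(x)}\kappa(u), & u & =\frac{y-x}{\ell(x)}.
\end{align*}
Then $\psi_x\in H^1_0(3J_x)$ with $0\le\psi_x\lesssim\ell(x)^{-1}$ and $|\psi_x'|\lesssim\ell(x)^{-2}$. The maps $x\mapsto x\pm3\ell(x)/2$ are increasing homeomorphisms of $I$. For fixed $y\in I$, the points $x$ with $|u|\le3/2$ therefore form a compact interval of length $\lesssim\ell(y)$. On this interval, $u$ decreases from $3/2$ to $-3/2$ with derivative $-(1+u\ell'(x))/\ell(x)$. Hence
\begin{align}\label{eqnPU}
 \int_I\psi_x(y)\,dx=1,\quad y\in I.
\end{align}
If $g\in H^1_0(I)$ and $g/\ell\in L^2(I)$, then $\int_I|(g\psi_x)'(y)|\,dx\lesssim|g'(y)|+|g(y)|/\ell(y)$ is square integrable in $y$. By Fubini's theorem and~\eqref{eqnPU}, the function $\int_I(g\psi_x)'\,dx$ is then the weak derivative of $g$, and
\begin{align}\label{eqnPUw}
 \omega(g)=\int_I\omega(g\psi_x)\,dx.
\end{align}
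This applies to functions with compact support in $I$, and by Lemma~\ref{lemScale}~\ref{itmS3} also to $F$.

{\em Step 2: Passing from $3J_x$ to $J_x$.} We claim that there is an absolute constant $C_1$ with
\begin{align}\label{eqnChain}
 \int_IW(x)\alpha(3J_x)\,dx\le C_1\int_IW(x)\alpha(J_x)\,dx.
\end{align}
Both sides are finite by~\eqref{eqnMono}. Take $\kappa(u)=\max\{0,2-4|u|\}$, so that $\psi_x\in H^1_0(J_x)$. Fix $v\in I$ and put
\begin{align*}
 R=\ell(v)^{-3/2}\int_{9J_v}\alpha(J_x)\,dx.
\end{align*}
If $J_x$ meets $3J_v$, then $|x-v|\le2\ell(v)+\eta|x-v|/2$, and so $x\in9J_v$. For such $x$ and for $g\in H^1_0(3J_v)$ with $\|g'\|\le1$, we have $\|(g\psi_x)'\|\lesssim1/\ell(v)$ by~\eqref{eqnSup} and~\eqref{eqnComp}. Thus~\eqref{eqnPUw} and~\eqref{eqnDual} give $|\omega(g)|\lesssim R$, which means that $\|\Wr-\Wr_{3J_v}\|_{L^2(3J_v)}\lesssim R$. From~\eqref{eqnPU} we also obtain
\begin{align*}
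 \dip(3J_v)\lesssim\frac1{\ell(v)}\int_{9J_v}\dip(J_x\cap3J_v)\,dx\le\frac{\dip(3J_v)^{1/2}}{\ell(v)}\int_{9J_v}\dip(J_x)^{1/2}dx\lesssim\dip(3J_v)^{1/2}R.
\end{align*}
Together, these estimates show that $\alpha(3J_v)\lesssim\ell(v)^{1/2}R$. By~\eqref{eqnComp}, we get
\begin{align*}
 W(v)\alpha(3J_v)\lesssim\int_{9J_v}\frac{W(x)\alpha(J_x)}{\ell(x)}dx.
\end{align*}
As $x\in9J_v$ implies $|x-v|\lesssim\ell(x)$, integration over $v$ proves~\eqref{eqnChain}.

{\em Step 3: Localization.} Now take $\kappa=\frac35\tau_{(-1/2,1/2)}^2$, which has integral one. Then
\begin{align*}
 F\psi_x & =\frac{3}{5\ell(x)}\bigl(F(x)\tau_{J_x}^2+e_x\bigr), & e_x(y) & =\tau_{J_x}(y)^2\bigl(F(y)(1+u\,\ell'(x))-F(x)\bigr).
\end{align*}
By~\eqref{eqnComp} and~\eqref{eqnSmall}, the last bracket is $\lesssim\sqrt\eta\,F(x)$ in modulus on $3J_x$, and its derivative with respect to $y$ has norm $\lesssim\sqrt\eta\,F(x)\ell(x)^{-1/2}$ in $L^2(3J_x)$. Hence $\|e_x'\|\lesssim\sqrt\eta\,F(x)\ell(x)^{-1/2}$, and~\eqref{eqnDual} yields
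\begin{align*}
 \frac{|\omega(e_x)|}{\ell(x)}\lesssim\sqrt\eta\,W(x)\alpha(3J_x).
\end{align*}
Next, we estimate one factor $\dip(3J_x)^{1/2}$ by~\eqref{eqnSmall} and the other by the definition of $\alpha$ to find
\begin{align*}
 \frac1\mu\int F\psi_x\,d\dip\lesssim\frac{F(x)\,\dip(3J_x)}{\mu\,\ell(x)}\lesssim\sqrt\eta\,W(x)\alpha(3J_x).
\end{align*}
We insert~\eqref{eqnPU} and~\eqref{eqnPUw} into~\eqref{eqnStart} and obtain, with an absolute constant $C_2$,
\begin{align*}
 \mu<\frac35\int_IW(x)\Bigl(|J_x|\,\omega(\tau_{J_x}^2)+C_2\sqrt\eta\,\alpha(3J_x)\Bigr)dx.
\end{align*}
The integral is positive, so the factor $3/5$ may be dropped. Fix $\eta_0\in(0,1/10]$ with $C_2\sqrt{\eta_0}\le1/(2C_1)$. For $\eta\le\eta_0$, it follows from~\eqref{eqnChain} that
\begin{align}\label{eqnKey}
 \mu<\int_IW(x)\biggl(\beta_+(J_x)-\frac{\alpha(3J_x)}{2C_1}\biggr)dx.
\end{align}

{\em Step 4: Averaging over $\eta$.} Let $\eps=\min\{1/(12C_1),\ \eta_0^2/(128\,\E^6)\}$ and write $\cS=\cS(I,\mu)$. Lemma~\ref{lemLow} gives $\beta_+(J_x)\le3\gamma(I)\le6\mu$. The bracket in~\eqref{eqnKey} is therefore always at most $6\mu$. If $J_x\notin\cS$, it is at most $\eps\mu$, because then either $\beta_+(J_x)\le\eps\mu$ or $\alpha(3J_x)\ge12C_1\mu$. For $\eta\in[\eta_0/2,\eta_0]$, Lemma~\ref{lemScale}~\ref{itmS3} now yields
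\begin{align*}
 1<\frac{16\,\E^6\eps}{\eta^2}+6\int_{\{x|J_x\in\cS\}}W(x)\,dx\le\frac12+6\,\E^2\int_{\{x|J_x\in\cS\}}\frac{dx}{\eta^2\delta(x)}.
\end{align*}
The length $h=\eta\delta(x)$ of $J_x$ satisfies $h^{-2}dh=\eta^{-2}\delta(x)^{-1}d\eta$ for fixed $x$. Integrating over $\eta\in[\eta_0/2,\eta_0]$, we conclude that $m(\cS)\ge\eta_0/(24\,\E^2)\ge\eps$.
\end{proof}

The last result of this section bounds the contribution of the intervals around one point.

\begin{lemma}\label{lemPoint}
For every point $z$ and every $\mu>0$ one has
\begin{align}
 m\bigl(\{J\in\cJ\,|\,z\in3J,\ \beta_+(J)>0,\ \mu<\gamma(3J)\le2\mu\}\bigr) & \lesssim1, \label{eqnP1}\\
 \int_{\{J\in\cJ\,|\,z\in3J,\ \beta_+(J)>\mu\}}\frac{\mu}{\alpha(3J)}\,dm(J) & \lesssim1. \label{eqnP2}
\end{align}
\end{lemma}

\begin{proof}
Write either left-hand side as $\int_\cF\phi\,dm$, where $\cF$ is the indicated family and $\phi$ is $1$ or $\mu/\alpha(3J)$. By~\eqref{eqnAB}, we have $\phi\le2$ on $\cF$. Fix $J_0\in\cF$ of length $h_0$ and let $h\ge h_0/2$. We claim that the integral of $\phi$ over the centers of all $J\in\cF$ of length $h$ is $\lesssim\sqrt{h_0h}$.

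If $3J$ does not contain $3J_0$, then an endpoint of $3J$ lies in $3J_0$, as both intervals contain $z$. This confines the center to a set of measure at most $6h_0$. Now suppose that $3J_0\subseteq3J$. In the case of~\eqref{eqnP1}, Lemma~\ref{lemEdge} with $I=3J_0$ shows that an endpoint of $3J$ lies within $3h_0+35\sqrt{3h_0h}$ of $z$. In the case of~\eqref{eqnP2}, the estimates~\eqref{eqnMono} and~\eqref{eqnAB} give $\alpha(3J)\ge\frac12\mu\sqrt{h/h_0}$, while the center lies within $3h/2$ of $z$. The claim follows in both cases.

The intervals in $\cF$ of length at least $h_0/2$ thus contribute $\lesssim\int_{h_0/2}^\infty\sqrt{h_0h}\,h^{-2}dh=2\sqrt2$. It remains to let $h_0$ tend to the infimum of the lengths that occur in $\cF$.
\end{proof}

\section{Distribution of the eigenvalues}\label{secMain}

We are ready to prove the main results. They hold for every generalized indefinite string $(L,\omega,\dip)$, whether $L$ is finite or not and whether $\sigma$ is discrete or not. In all proofs we treat the upper sign only, as Remark~\ref{remSym} permits, and $\eps$ is the constant from Proposition~\ref{propUp}. For $n\in\N$ we set
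\begin{align}
 b_n^\pm=\sup\Bigl\{\min_{1\le k\le n}\beta_\pm(J_k)\,\Big|\,J_1,\dots,J_n\in\cJ,\ 3J_1,\dots,3J_n\text{ pairwise disjoint}\Bigr\}.
\end{align}

\begin{theorem}\label{thmEV}
There is an absolute constant $C$ such that
\begin{align}
 \frac13\,b_n^\pm\le\frac1{\lambda_n^\pm}\le C\,b_n^\pm,\quad n\in\N.
\end{align}
\end{theorem}

\begin{proof}
If $b_n^+>3/r$, then Lemma~\ref{lemLow} provides $n$ disjoint intervals $I$ with $\gamma(I)>1/r$. Proposition~\ref{propOsc} gives $n_+(r)\ge n$, and so $\lambda_n^+\le r$. Conversely, if $n_+(r)\ge n$, then there are $n$ disjoint intervals $I$ with $\gamma(I)>1/r$. By Proposition~\ref{propUp}, each of them contains an interval $3J$ with $\beta_+(J)>\eps/r$. Hence $b_n^+\ge\eps/r$, and we may take $C=1/\eps$.
\end{proof}

Letting $n$ tend to infinity, we can locate the essential spectrum on each side of zero. To this end, put
\begin{align}
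 B_\pm=\lim_{a\to L}\,\sup\{\beta_\pm(J)\,|\,J\in\cJ,\ 3J\subset(a,L)\}.
\end{align}

\begin{corollary}\label{corEss}
One has $B_\pm/3\le1/\lambda_\infty^\pm\le CB_\pm$. In particular:
\begin{enumerate}[label=(\roman*), ref=(\roman*), leftmargin=*, widest=iii]
\item The set $\{\lambda\in\sigma\,|\,\pm\lambda>0\}$ stays away from zero if and only if $B_\pm<\infty$.
\item This set has no finite accumulation point if and only if $B_\pm=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have to show that $b_n^+\to B_+$. If $\mu<B_+$, then we can successively choose infinitely many disjoint intervals $3J$ with $\beta_+(J)>\mu$, so $b_n^+\ge\mu$ for all $n$. If $\mu>B_+$, then there is an $a<L$ such that $\beta_+(J)\le\mu$ whenever $3J\subset(a,L)$. In a family of disjoint intervals $3J$ with $\beta_+(J)>\mu$, all members but at most one then lie in $(0,a)$. By~\eqref{eqnAB}, these members satisfy
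\begin{align*}
 \mu^2<4\alpha(3J)^2\le12|J|\biggl(\int_0^a\Wr(x)^2dx+\dip([0,a])\biggr).
\end{align*}
Their number is therefore bounded, and $b_n^+\le\mu$ for large $n$.
\end{proof}

The supremum over families of intervals can be replaced by an integral. For $r>0$ we define
\begin{align}
 N_\pm(r)=\int_{\{J\in\cJ\,|\,r\beta_\pm(J)>1\}}\frac{dm(J)}{r\,\alpha(3J)}.
\end{align}

\begin{theorem}\label{thmCount}
There are absolute constants $c$, $C>0$ such that
\begin{align}
 c\,n_\pm(cr)\le N_\pm(r)\le C\,n_\pm(3r),\quad r>0.
\end{align}
\end{theorem}

\begin{proof}
The sets $\cS(I,\mu)$ that belong to disjoint intervals $I$ are disjoint. Propositions~\ref{propOsc} and~\ref{propUp} therefore imply
\begin{align}\label{eqnVol}
 \eps\,n_+(1/\mu)\le m\bigl(\{J\in\cJ\,|\,3J\in\cJ,\ \beta_+(J)>\eps\mu,\ \alpha(3J)<\mu/\eps\}\bigr).
\end{align}
For $\mu=1/(\eps r)$, the intervals on the right satisfy $r\beta_+(J)>1$ and $r\alpha(3J)<\eps^{-2}$. Thus $N_+(r)\ge\eps^3n_+(\eps r)$.

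For the upper bound we may assume that $n_+(3r)$ is finite. If $r\beta_+(J)>1$, then $\gamma(3J)>1/(3r)$ by Lemma~\ref{lemLow}. By Proposition~\ref{propOsc}, the interval $3J$ then contains one of at most $n_+(3r)$ fixed points. We apply~\eqref{eqnP2} with $\mu=1/r$ to each of these points.
\end{proof}

The next theorem extends the criteria of~\cite[Theorems~5.2 and~5.3]{EK21} from $p>1$ to all $p>0$, and to each half of the spectrum.

\begin{theorem}\label{thmSp}
Let $p>0$. With constants that depend only on $p$, one has
\begin{align}
 \sum_{\lambda\in\sigma,\ \pm\lambda>0}\frac1{|\lambda|^p} & \asymp\int_\cJ\beta_\pm(J)^p\,dm(J), \label{eqnSp1}\\
 \sum_{\lambda\in\sigma}\frac1{|\lambda|^p} & \asymp\int_\cJ\alpha(J)^p\,dm(J). \label{eqnSp2}
\end{align}
In particular, the spectrum satisfies~\eqref{eqnSp} if and only if $\alpha\in L^p(\cJ;m)$.
\end{theorem}

\begin{proof}
By~\eqref{eqnVol}, we have $\eps\,n_+(r)\le m(\{\beta_+>\eps/r\})$, and so~\eqref{eqnLayer} gives
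\begin{align*}
 \sum_{\lambda\in\sigma,\ \lambda>0}\frac1{\lambda^p}\le\eps^{-p-1}\int_\cJ\beta_+^p\,dm.
\end{align*}
For the converse, let $\cF_j$ with $j\in\Z$ be the set of all $J\in\cJ$ such that $\beta_+(J)>0$ and $2^j<\gamma(3J)\le2^{j+1}$. By Lemma~\ref{lemLow}, these sets cover $\{\beta_+>0\}$, and $\beta_+\le6\cdot2^j$ on $\cF_j$. Proposition~\ref{propOsc} and~\eqref{eqnP1} show that $m(\cF_j)\lesssim n_+(2^{-j})$. Hence
\begin{align*}
 \int_\cJ\beta_+^p\,dm\lesssim6^p\sum_{j\in\Z}2^{jp}n_+(2^{-j})\le\frac{6^p}{1-2^{-p}}\sum_{\lambda\in\sigma,\ \lambda>0}\frac1{\lambda^p},
\end{align*}
which proves~\eqref{eqnSp1}.

The first inequality in~\eqref{eqnAB} gives $\alpha^p\le\beta_+^p+\beta_-^p$, so the integral in~\eqref{eqnSp2} is bounded by a multiple of the sum. On the other hand, the map $J\mapsto3J$ divides the measure $m$ of a set by three. Thus~\eqref{eqnVol} and the second inequality in~\eqref{eqnAB} yield
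\begin{align*}
 \eps\,n_\pm(r)\le3\,m\bigl(\{J\in\cJ\,|\,\alpha(J)>\eps/(2r)\}\bigr).
\end{align*}
Another application of~\eqref{eqnLayer} completes the proof of~\eqref{eqnSp2}.
\end{proof}

\begin{remark}
Suppose that $\dip=0$. By the proof of Proposition~\ref{propOsc}, $n_+(r)$ is the number of negative squares of the form $\|f'\|^2-r\,\omega(|f|^2)$. Theorems~\ref{thmEV} and~\ref{thmCount} therefore count the bound states of the Dirichlet Schr\"odinger operator with an arbitrary real potential $-r\omega\in H^{-1}_\loc[0,L)$, up to an absolute factor in the coupling constant $r$. In particular, this form is non-negative if $r\sup\beta_+\le\eps$, and it is not if $r\sup\beta_+>3$.
\end{remark}

\section{The Camassa--Holm isospectral problem}\label{secCH}

Let $u\in H^1_\loc[0,\infty)$ be real-valued, let $\dip$ be a non-negative Borel measure on $[0,\infty)$, and set $\omega=u-u''$. We denote by $\sigma_{\mathrm{CH}}$ the spectrum of the self-adjoint realization of
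\begin{align}
 -f''+\frac14f=z\,\omega f+z^2\dip f
\end{align}
in $H^1_0[0,\infty)\times L^2([0,\infty);\dip)$. According to~\cite[Section~6]{EK21}, this set is the spectrum of the string $(\infty,\tilde\omega,\tilde\dip)$ determined by
\begin{align}\label{eqnCHtrafo}
 \tilde\Wr(\E^x-1) & =u(0)-\E^{-x}(u'(x)+u(x)), & \tilde\dip(B) & =\int_{\log(1+B)}\E^{-x}d\dip(x).
\end{align}
All results of Section~\ref{secMain} thus apply to $\sigma_{\mathrm{CH}}$. We record the extension of~\cite[Theorem~6.1~(iii)]{EK21} to all exponents, for which we put
\begin{align}
 V(x,y)=\min_{c\in\R}\int_x^y\bigl(u'(s)+u(s)-c\,\E^s\bigr)^2ds+\dip((x,y)).
\end{align}

\begin{theorem}
Let $p>0$. With constants that depend only on $p$, one has
\begin{align}
 \sum_{\lambda\in\sigma_{\mathrm{CH}}}\frac1{|\lambda|^p}\asymp\int_0^\infty\int_x^{\log(2\E^x-1)}V(x,y)^{p/2}(y-x)^{p/2-2}\,dy\,dx.
\end{align}
\end{theorem}

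\begin{proof}
The interval $J=(\E^x-1,\E^y-1)$ belongs to $\cJ$ exactly when $0<x<y<\log(2\E^x-1)$, and then $y-x<\log2$. For the string given by~\eqref{eqnCHtrafo}, a change of variables shows that
\begin{align*}
 \alpha(J)^2=(\E^y-\E^x)\biggl(\min_{c\in\R}\int_x^y\E^{-s}\bigl(u'(s)+u(s)-c\,\E^s\bigr)^2ds+\int_{(x,y)}\E^{-s}d\dip(s)\biggr),
\end{align*}
which is comparable to $(y-x)V(x,y)$. The measure $dm=\E^{x+y}(\E^y-\E^x)^{-2}dx\,dy$ is comparable to $(y-x)^{-2}dx\,dy$. The claim now follows from~\eqref{eqnSp2}.
\end{proof}

\section{Integral operators with kernel \texorpdfstring{$\Qr(\max(x,y))$}{q(max(x,y))}}\label{secInt}

For a complex-valued function $\Qr\in L^2_\loc[0,\infty)$, consider the operator
\begin{align}
 \mathrm{J}_\Qr f(x)=\int_0^\infty\Qr(\max(x,y))f(y)\,dy
\end{align}
on the dense subspace of $L^2[0,\infty)$ formed by the compactly supported functions with integral zero. Membership of such operators in the Schatten--von Neumann class $\gS_p$ is characterized in~\cite{AJPR} for $p>1$, and for monotone symbols for $p>1/2$; see also~\cite[Appendix~A]{EK21}. Theorem~\ref{thmSp} gives a condition of Besov type that covers all symbols and all exponents.

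\begin{theorem}
Let $p>0$. The operator $\mathrm{J}_\Qr$ extends to an operator of class $\gS_p$ if and only if
\begin{align}\label{eqnBesov}
 \int_0^\infty\int_s^{2s}\biggl(\int_s^t\int_s^t|\Qr(x)-\Qr(y)|^2dx\,dy\biggr)^{p/2}\frac{dt\,ds}{(t-s)^2}<\infty.
\end{align}
\end{theorem}

\begin{proof}
For $g$, $k\in\cD_0$, Fubini's theorem gives
\begin{align*}
 \spr{\mathrm{J}_\Qr g'}{k'}_{L^2[0,\infty)}=\int_0^\infty\Qr(x)(gk^\ast)'(x)\,dx.
\end{align*}
Suppose first that $\Qr$ is real and take the string with $L=\infty$, $\Wr=\Qr$ and $\dip=0$. By~\eqref{eqnA}, the unitary map $g\mapsto g'$ carries $-\A$ to $\mathrm{J}_\Qr$. The closure of $\mathrm{J}_\Qr$ is therefore unitarily equivalent to $-\T^{-1}$. Since the inner double integral in~\eqref{eqnBesov} equals $2\alpha((s,t))^2$, the claim follows from~\eqref{eqnSp2}. In general, the displayed formula shows that $\mathrm{J}_{\mathrm{Re}\,\Qr}$ and $\mathrm{J}_{\mathrm{Im}\,\Qr}$ are the real and the imaginary part of $\mathrm{J}_\Qr$. Hence $\mathrm{J}_\Qr$ is of class $\gS_p$ exactly when both of these operators are. Likewise, $\Qr$ satisfies~\eqref{eqnBesov} exactly when its real and imaginary parts do.
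\end{proof}

\end{document}
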